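\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\bE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Kavg}{K_{\mathrm{avg}}}
\newcommand{\Gn}{\mathbb{G}(n;\boldsymbol{\mu},\boldsymbol{K},P)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the zero-one law for connectivity in inhomogeneous random key graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an inhomogeneous random key graph, each of $n$ nodes receives a random set of keys from a pool of size $P$. The size of this set is drawn from $K_1\le\cdots\le K_r$, and nodes with a common key are adjacent. Ya\u{g}an proved a zero-one law for the connectivity of this graph, assuming that $P=\Omega(n)$ and $nK_1^2/P\to\infty$. We give a short, self-contained proof. A symmetry argument bounds the probability that a given cut carries no edge, by one formula that serves for cuts of every size. A single union bound then gives the one-law. The two assumptions are not needed: it is enough that $K_1$ exceed an explicit constant.
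\end{abstract}

\section{Introduction}

The key predistribution scheme of Eschenauer and Gligor \cite{EG} loads every sensor of a wireless network with $K$ keys, chosen at random from a pool of $P$ keys. Joining the sensors that hold a common key produces the \emph{random key graph}, whose connectivity is well understood \cite{DiPietro,BG,Rybarczyk,YM}.

Ya\u{g}an \cite{Yagan} studied a version of the scheme for heterogeneous networks, in which a sensor receives $K_i$ keys with probability $\mu_i$. He showed that connectivity is governed by the product of the smallest key ring size $K_1$ and the mean key ring size $\Kavg$. If $K_1\Kavg/P\sim c\log n/n$, then the resulting \emph{inhomogeneous} random key graph is disconnected with high probability when $c<1$. Under two further conditions, it is connected with high probability when $c>1$. The proof of this one-law is long. It controls the number of keys held by every set of nodes, counts spanning trees, and treats five ranges of component sizes separately.

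The purpose of this paper is to replace that analysis by one estimate (Proposition \ref{prop:cut}). Let the nodes draw their keys with replacement, and suppose that the two sides of a cut have no key in common. Look at the side that made fewer draws. If these draws show many distinct keys, then the other side was unlikely to miss them all. If they show few distinct keys, then this whole set of draws can be reconstructed from a proper subset of it. In any outcome only a small fraction of all sets of draws have that property, so by symmetry a given set is unlikely to have it. The second bound does not involve $P$, and this is what removes the case analysis. We recover the zero-one laws of \cite{Yagan} in full, under weaker hypotheses.

Section \ref{sec:model} defines the model. Section \ref{sec:main} states the results and relates them to earlier work, and Section \ref{sec:prelim} collects some elementary facts. Isolated nodes are treated in Section \ref{sec:isolated} and connectivity in Section \ref{sec:conn}. The cut estimate is proved in Section \ref{sec:cut}.

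Limits are taken as $n\to\infty$, and $a_n\sim b_n$ means $a_n/b_n\to1$. An event holds \emph{with high probability} (whp) if its probability tends to one. Logarithms are natural, and $z^+=\max(z,0)$. We freely use the bound $\binom{n}{\ell}\le(en/\ell)^\ell$ and Bernoulli's inequality $(1+y)^\theta\le1+\theta y$, valid for $y\ge0$ and $0\le\theta\le1$.

\section{Model Definitions}
\label{sec:model}

Fix a positive integer $r$ and a probability distribution $\boldsymbol{\mu}=(\mu_1,\ldots,\mu_r)$ with every $\mu_i>0$. Neither depends on $n$. A \emph{scaling} assigns to each $n$ integers
\[
1\le K_1\le\cdots\le K_r<P .
\]
We suppress their dependence on $n$, and write $\boldsymbol{K}=(K_1,\ldots,K_r)$ and $\Kavg=\sum_j\mu_jK_j$.

The nodes $x=1,\ldots,n$ have independent classes $t_x$ with distribution $\boldsymbol{\mu}$. Put $k_x=K_{t_x}$. Given the classes, the key rings $\Sigma_1,\ldots,\Sigma_n$ are independent, and $\Sigma_x$ is a uniformly random $k_x$-subset of the pool $\{1,\ldots,P\}$. The graph $\Gn$ joins distinct nodes $x$ and $y$ when $\Sigma_x\cap\Sigma_y\neq\emptyset$.

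For integers $1\le s,t\le P$, a uniformly random $t$-subset of the pool avoids a given set of $s$ keys with probability
\begin{equation}
q(s,t)=\frac{\binom{P-s}{t}}{\binom{P}{t}}=\prod_{i=0}^{t-1}\left(1-\frac{s}{P-i}\right)^{+}.
\label{eq:q}
\end{equation}
Thus nodes of classes $i$ and $j$ are adjacent with probability $p_{ij}=1-q(K_i,K_j)$. A node of class $1$ is adjacent to another given node with probability
\[
\lambda_1(n)=\sum_{j=1}^r\mu_jp_{1j}.
\]

\section{Main Results and Discussion}
\label{sec:main}

\subsection{The results}

Both theorems concern scalings for which
\begin{equation}
\lambda_1(n)\sim c\,\frac{\log n}{n}
\label{eq:scaling}
\end{equation}
for a constant $c>0$. The first is Theorem 3.1 of \cite{Yagan}.

\begin{theorem}
\label{thm:isolated}
Under (\ref{eq:scaling}),
\[
\lim_{n\to\infty}\bP{\Gn\text{ has no isolated node}}=
\begin{cases}0&\text{if }c<1,\\ 1&\text{if }c>1.\end{cases}
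\]
\end{theorem}

The second contains Theorem 3.2 of \cite{Yagan}, the main result of that paper.

\begin{theorem}
\label{thm:conn}
Assume (\ref{eq:scaling}). If $c>1$, assume also that
\begin{equation}
K_1>\frac{9c^2}{(c-1)^2}\quad\text{for all large }n.
\label{eq:K1}
\end{equation}
Then
\[
\lim_{n\to\infty}\bP{\Gn\text{ is connected}}=
\begin{cases}0&\text{if }c<1,\\ 1&\text{if }c>1.\end{cases}
\]
In particular, this zero-one law holds whenever (\ref{eq:scaling}) is accompanied by
\begin{equation}
P=\Omega(n)\qquad\text{and}\qquad \frac{nK_1^2}{P}\to\infty .
\label{eq:old}
\end{equation}
\end{theorem}

Lemma \ref{lem:equiv} below lets us restate the theorems in terms of key ring sizes, as in Corollary 3.3 of \cite{Yagan}.

\begin{corollary}
Theorems \ref{thm:isolated} and \ref{thm:conn} remain true if (\ref{eq:scaling}) is replaced by
\begin{equation}
\frac{K_1\Kavg}{P}\sim c\,\frac{\log n}{n}.
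\label{eq:scaling2}
\end{equation}
\end{corollary}

\subsection{Comments on the technical condition (\ref{eq:K1})}

The hypotheses used in \cite{Yagan} are (\ref{eq:old}). They give
\[
K_1^2=\frac{P}{n}\cdot\frac{nK_1^2}{P}\to\infty,
\]
so they imply (\ref{eq:K1}). This proves the last sentence of Theorem \ref{thm:conn}. The milder conditions announced in Section 3.2 of \cite{Yagan} also require $K_1\to\infty$, and so they are covered too. Condition (\ref{eq:K1}) is strictly weaker. For instance, with $P\sim n\log n$ it allows $K_1$ to be a constant and $\Kavg$ to be of order $(\log n)^2$.

We have not optimized the constant in (\ref{eq:K1}), but some lower bound on $K_1$ is necessary. If $r=1$, $K_1=1$ and $P\sim n/(c\log n)$, then (\ref{eq:scaling}) holds, yet the graph is connected only when all nodes hold the same key.

\subsection{Comparison with related work}

The closest argument to ours is that of Blackburn and Gerke \cite{BG} for $r=1$ and $P\ge n$, which refines work of Di Pietro et al.\ \cite{DiPietro}. From \cite{BG} we take the idea of fixing a set $S$ of nodes and asking whether it holds at least $(1-\epsilon)K_1|S|$ distinct keys. There, the probability of holding too few keys is estimated by a union bound over subsets of the pool. The cutoff has to change as $S$ grows, since the pool is eventually exhausted, and three ranges of $|S|$ result. For general $r$, Ya\u{g}an \cite{Yagan} follows the method of \cite{YM}. He imports estimates of this kind from his thesis, combines them with Cayley's formula, and needs five ranges.

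Our departure is to bound the \emph{joint} event that one side of a cut holds few keys and shares none of them, and to count subsets of the draws instead of subsets of the pool. We have not found this step in the literature on key graphs. It resembles the sample compression argument of learning theory \cite{LW}. The other ingredients are standard. We know the passage to sampling with replacement from \cite{DiPietro}, the final sum over cuts is the classical one for Erd\H{o}s--R\'enyi graphs \cite{Bollobas}, and isolated nodes are handled by first and second moments, as in \cite{BG,Yagan}.

Finer results are known, with longer proofs. Zhao \cite{Zhao} obtains a zero-one law for the scaling $\lambda_1(n)=(\log n+\beta_n)/n$ with $\beta_n\to\pm\infty$, assuming (\ref{eq:old}) and $K_r=o(\sqrt P)$. Eletreby and Ya\u{g}an \cite{EY} treat $k$-connectivity with unreliable links. For $r=1$, the finer scaling was settled in \cite{Rybarczyk,YM}. We neither use nor reprove these refinements.

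\section{Preliminaries}
\label{sec:prelim}

We need three bounds on $q$:
\begin{equation}
1-\frac{st}{P}\le q(s,t)\le e^{-st/P},
\qquad\text{and}\qquad
q(2s,t)\le q(s,t)^2\quad\text{if }2s\le P .
\label{eq:qbounds}
\end{equation}
The first is a union bound over the $s$ given keys. The other two follow from (\ref{eq:q}), factor by factor, because $(1-z)^+\le e^{-z}$ and $(1-2z)^+\le((1-z)^+)^2$.

\begin{lemma}
\label{lem:equiv}
Conditions (\ref{eq:scaling}) and (\ref{eq:scaling2}) are equivalent. Each implies that $\delta:=K_1K_r/P\to0$.
\end{lemma}

\begin{proof}
Put $z_j=K_1K_j/P$. By (\ref{eq:qbounds}), $1-e^{-z_j}\le p_{1j}\le z_j$. Since $\mu_j>0$, either condition forces $z_j\to0$ for every $j$. Hence $p_{1j}\sim z_j$, and $\lambda_1(n)\sim\sum_j\mu_jz_j=K_1\Kavg/P$.
\end{proof}

Next we dispose of the randomness of the classes. Take them from one infinite i.i.d.\ sequence $t_1,t_2,\ldots$, and let $N_j$ count the nodes $x\le n$ of class $j$. By the strong law of large numbers, almost surely $N_j\sim\mu_jn$ for all $j$. By bounded convergence, it suffices to prove the theorems conditionally on each sequence with this property.

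\emph{From now on we fix such a sequence, so that the sizes $k_x$ are deterministic.} Their sum $W=\sum_{x=1}^nk_x=\sum_jN_jK_j$ satisfies $W\sim n\Kavg$. By Lemma \ref{lem:equiv}, the scaling (\ref{eq:scaling}) therefore gives
\begin{equation}
\frac{K_1W}{P}\sim c\log n .
\label{eq:W}
\end{equation}

\section{A proof of Theorem \ref{thm:isolated} -- Isolated nodes}
\label{sec:isolated}

\subsection{Establishing the one-law}

By (\ref{eq:qbounds}) and (\ref{eq:W}), node $x$ is isolated with probability
\[
\prod_{y\ne x}q(k_x,k_y)\le e^{-K_1(W-K_r)/P}=e^{\delta-K_1W/P}=n^{-c+o(1)} .
\]
If $c>1$, the expected number of isolated nodes thus tends to zero. \qed

\subsection{Establishing the zero-law}

Let $c<1$, and take $n$ so large that $\delta\le1/2$. Then $2K_1\le P$. Let $Y$ count the isolated nodes of class $1$. Every node $x$ of this class is isolated with the same probability $\pi=\prod_{y\neq x}q(K_1,k_y)$. Since $1-z\ge e^{-z/(1-\delta)}$ for $0\le z\le\delta$, we get from (\ref{eq:qbounds}) and (\ref{eq:W}) that
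\[
\pi\ge\exp\left(-\frac{K_1W}{(1-\delta)P}\right)=n^{-c+o(1)},
\qquad\text{so}\qquad \bE{Y}=N_1\pi\to\infty .
\]
Two nodes $x\ne x'$ of class $1$ are both isolated when their key rings are disjoint and all other rings avoid their union. By (\ref{eq:qbounds}), this has probability
\[
q(K_1,K_1)\prod_{y\ne x,x'}q(2K_1,k_y)\le\frac{\pi^2}{q(K_1,K_1)}\le\frac{\pi^2}{1-\delta}.
\]
Hence $\bE{Y^2}\le\bE{Y}+\bE{Y}^2/(1-\delta)=(1+o(1))\bE{Y}^2$. By Chebyshev's inequality, $Y>0$ whp. \qed

\section{A proof of Theorem \ref{thm:conn} -- Connectivity}
\label{sec:conn}

The zero-law follows from Theorem \ref{thm:isolated}, since an isolated node disconnects the graph. The one-law rests on the following estimate, which is proved in Section \ref{sec:cut}.

\begin{proposition}
\label{prop:cut}
Let $1\le A\le B$ be integers and let $0<\epsilon<1$. Make $A$ red draws and $B$ blue draws from a pool of $P$ keys, independently and uniformly, with replacement. The probability that no key is drawn in both colors is at most
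\[
e^{-(1-\epsilon)AB/P}+\binom{A+B}{A}^{-\epsilon^2/3}.
\]
\end{proposition}

Let $c>1$. Let $k_0$ be the least integer greater than $9c^2/(c-1)^2$, and put $\epsilon=3/\sqrt{k_0}$. Then $\epsilon<1-1/c$, so we may fix $b$ with $1<b<(1-\epsilon)c$. By (\ref{eq:K1}) and (\ref{eq:W}), for all large $n$,
\begin{equation}
\epsilon^2K_1\ge9\qquad\text{and}\qquad(1-\epsilon)\frac{K_1W}{P}\ge b\log n .
\label{eq:eps}
\end{equation}

Generate the key rings as follows. Independently of the others, node $x$ makes $k_x$ uniform draws from the pool with replacement. It then completes the set of keys it has drawn to a set $\Sigma_x$ of size $k_x$, by adding further keys uniformly at random. This procedure is invariant under permutations of the pool, so $\Sigma_x$ is a uniform $k_x$-subset, as required.

If the graph is disconnected, then there is a set $S$ of $\ell$ nodes, with $1\le\ell\le n/2$, such that no key is drawn both by $S$ and by its complement. Fix a set $S$ of this size. Let $A\le B$ be the numbers of draws made by the two sides, whichever side makes fewer. Each side has at least $\ell$ nodes, so
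\[
\ell K_1\le A\le W/2,\qquad A+B=W\ge nK_1 .
\]
Both $A(W-A)$ and $\binom{W}{A}$ increase with $A$ up to $W/2$. Therefore
\[
AB\ge\ell K_1(W-\ell K_1)\ge\ell K_1W\left(1-\frac{\ell}{n}\right)
\quad\text{and}\quad
\binom{W}{A}\ge\binom{nK_1}{\ell K_1}\ge\binom{n}{\ell}^{K_1}.
\]
(For the last step, choose $\ell$ items from each of $K_1$ blocks of size $n$.) Proposition \ref{prop:cut}, (\ref{eq:eps}) and a union bound over $S$ now give
\begin{equation}
\bP{\text{the graph is disconnected}}\le\sum_{\ell=1}^{\lfloor n/2\rfloor}\binom{n}{\ell}\left(n^{-b\ell(1-\ell/n)}+\binom{n}{\ell}^{-3}\right).
\label{eq:union}
\end{equation}

Since $\binom{n}{\ell}\ge n$, the second terms contribute at most $1/n$ in total. For the first terms, Bernoulli's inequality gives $n^{\ell/n}\le1+\ell\le2\ell$, whence
\[
\binom{n}{\ell}\le\left(\frac{en}{\ell}\right)^\ell\le\left(2e\,n^{1-\ell/n}\right)^\ell .
\]
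As $1-\ell/n\ge1/2$, the right side of (\ref{eq:union}) is at most
\[
\frac1n+\sum_{\ell\ge1}\left(2e\,n^{-(b-1)/2}\right)^\ell ,
\]
which tends to zero because $b>1$. \qed

\section{A proof of Proposition \ref{prop:cut}}
\label{sec:cut}

Put $W=A+B$ and $m=\lfloor(1-\epsilon)A\rfloor$. Suppose first that the red draws show $u>m$ distinct keys. Then $u>(1-\epsilon)A$, and given the red draws, the blue draws avoid these keys with probability
\[
(1-u/P)^B\le e^{-(1-\epsilon)AB/P}.
\]

For the remaining case, forget the colors. Call a set $T$ of $A$ draws \emph{tight} if it shows at most $m$ distinct keys and none of these keys is drawn outside $T$. We must bound the probability that the red set is tight.

A tight set $T$ contains $m$ draws that together show all its keys. These $m$ draws determine $T$, which consists of all the draws that show one of their keys. So in every outcome there are at most $\binom{W}{m}$ tight sets. The draws are exchangeable, so each of the $\binom{W}{A}$ sets of $A$ draws is tight with the same probability. Hence
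\[
\bP{\text{the red set is tight}}\le\binom{W}{m}\bigg/\binom{W}{A}.
\]

It remains to estimate this ratio. Write $d=A-m\ge\epsilon A$ and $y=B/A\ge1$. Then
\[
\binom{W}{A}\bigg/\binom{W}{m}=\prod_{i=0}^{d-1}\frac{B+d-i}{A-i}
\ge\left(\frac{B+d}{A}\right)^{d}
\ge(y+\epsilon)^{\epsilon A}
\ge(1+y)^{\epsilon^2A},
\]
where the last step uses $y+\epsilon\ge1+\epsilon y\ge(1+y)^\epsilon$. Finally, $(1+y)^2\ge4>e$, so
\[
\binom{W}{A}\le\bigl(e(1+y)\bigr)^A\le(1+y)^{3A}.
\]
The red set is therefore tight with probability at most $\binom{W}{A}^{-\epsilon^2/3}$. Adding the bounds for the two cases proves the proposition. \qed

\end{document}
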